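\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\real}{\mathbb R}
\newcommand{\cpl}{\mathbb C}
\newcommand{\ro}{\varrho}
\newcommand{\vi}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\ze}{\zeta}
\newcommand{\e}{\epsilon}
\newcommand{\rd}{\mathrm d}
\newcommand{\BB}{\mathbf B}
\newcommand{\DD}{\mathbf D}
\newcommand{\FF}{\mathbf F}
\newcommand{\VV}{\mathbf V}
\newcommand{\WW}{\mathbf W}
\newcommand{\YY}{\mathbf Y}
\newcommand{\bb}{\mathbf b}
\newcommand{\eee}{\mathbf e}
\newcommand{\xx}{\mathbf x}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\bf The axisymmetric direction problem for continuous data\\ on arbitrary bodies of revolution}
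\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The direction problem of geomagnetism asks for the harmonic vector fields outside a body that have a prescribed direction on its surface. Kaiser and Ramming solved it outside a sphere for axisymmetric direction fields that are H\"older continuous and satisfy a Lipschitz-type condition at the symmetry axis.

We remove these hypotheses. Let the meridian of the body be any Jordan arc with ends on the axis, and let $\DD$ be any continuous axisymmetric direction field, with rotation number $\ro$. For every symmetric set of $N$ points of the meridional plane outside the body there is, up to a positive factor, exactly one axisymmetric harmonic field of at most polynomial growth that has these zeros and whose direction tends to $\DD$ at the surface. It decays if and only if $N<\ro$, and then with exact order $\ro-N+1$. Shells and systems of bodies are covered as well. We then ask when the intensity remains continuous and positive up to the surface. On Lipschitz surfaces Dini continuity of $\DD$ suffices, and no weaker modulus of continuity does. On the sphere, under a square integrability condition at the axis, continuity of a conjugate function is necessary and sufficient. The exponent $2$ in this condition cannot be raised.

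\smallskip
\noindent MSC-Classification (2020): 35J65, 30G20, 31B20, 86A25.
\end{abstract}

\section{Introduction}
Palaeomagnetic samples and early ship logs record the direction of the geomagnetic field far better than its intensity. One therefore wants to know to what extent a harmonic field is fixed by its direction on the boundary. Let $E\subset\real^3$ be the source-free region and $\DD$ a continuous field of unit vectors on $\pa E$. The \emph{direction problem} consists in finding $\BB\in C^1(E)\cap C(\overline E)$ with
\be\label{1.1}
\left.\begin{array}{cl}
\na\times\BB=0,\quad \na\cdot\BB=0&\mbox{in }E,\\[.5ex]
|\BB(\xx)|=O(|\xx|^{-\delta})&\mbox{for }|\xx|\to\infty,\\[.5ex]
\BB=a\,\DD&\mbox{on }\pa E.
\end{array}\right\}
\ee
The amplitude $a$ is unknown. It has to be positive in the \emph{signed} problem and is unrestricted in the \emph{unsigned} one. The decay order $\delta$ is at least $3$ for magnetic fields, while $\delta=2$ admits a monopole.

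Earlier work concerns the exterior of a sphere. Examples of non-uniqueness were given by Proctor \& Gubbins (1990) and, without axisymmetry, by Kaiser (2012). Hulot et al.\ (1997) bounded the dimension of the unsigned solution space in terms of the number of dip poles, and Kaiser \& Neudert (2004) treated special direction fields by spherical harmonics. Kaiser (2010) studied the planar problem by complex analysis. For axisymmetric fields he obtained a bound on the dimension in terms of the rotation number $\ro$ of $\DD$, and existence for small data.

The strongest result known to us is due to Kaiser \& Ramming (2019). They assume that $\DD$ is axisymmetric and H\"older continuous, and that its component $D_\rho$ perpendicular to the axis satisfies
\be\label{1.2}
D_\rho=O(\sin\vi),
\ee
where $\vi$ is the colatitude. For $3\le\delta\le\ro+1$ they show that $\ro-\delta+1$ zeros can be prescribed, that these determine the solution up to a positive factor, and that the unsigned solution space has dimension $\ro-\delta+2$. In a spherical shell they treat an even number of zeros and leave the odd case open. Their method was recently carried over to prescribed intensity, again for H\"older data with a condition at the axis (Kaiser 2025).

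In the present paper the axisymmetric problem is solved for all continuous direction fields, with no smoothness of the surface. To make this possible we split the boundary condition into two statements. The first is
\be\label{1.3}
\BB(\xx)/|\BB(\xx)|\to\DD(\xx_0)\qquad\mbox{for }\xx\to\xx_0\in\pa E .
\ee
The second is that $|\BB|$ has continuous positive boundary values. We prove that (\ref{1.3}) can always be achieved, and that the zeros then determine the field. The second statement becomes a question of regularity. It holds for Dini continuous data on Lipschitz surfaces, which already contains the theorems of Kaiser \& Ramming on the direction problem, now without (\ref{1.2}). For merely continuous data it can fail, for two different reasons. One is familiar from the plane: a conjugate function may be discontinuous. The other is a quadratic effect at the symmetry axis, which has no planar counterpart.

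Like Kaiser (2010) and Kaiser \& Ramming (2019), we start from a nonlinear elliptic equation for the angle of the field, with coefficients that are singular at the axis. Kaiser \& Ramming solve it in weighted Sobolev spaces, by a coercivity estimate that holds in a narrow range of parameters. We work with bounded functions instead. The equation has a comparison principle, and all integer multiples of $\pi$ solve it. This gives a bound for arbitrary data. Near these constants the singular term has a favourable sign, which forces the correct values on the axis.

\section{Formulation of the problem, results, and outline of proof}
We use cylindrical coordinates $(\rho,\theta,\ze)$ and identify a meridional plane with $\cpl$ by $z=\ze+i\rho=re^{i\vi}$. The symmetry axis is the real line, and $H:=\{\rho>0\}$. An axisymmetric field is a field $\BB=B_\ze\eee_\ze+B_\rho\eee_\rho$ whose components do not depend on $\theta$. We represent it by $f:=B_\ze-iB_\rho$, continued by $f(\bar z)=\overline{f(z)}$. Off the axis, $\BB$ is harmonic, that is, free of curl and divergence, if and only if
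\be\label{2.1}
\pa_{\bar z}f=\frac{\Im f}{2\rho}\,.
\ee

Throughout, $A\subset\cpl$ is a domain, symmetric about the axis and bounded by finitely many disjoint Jordan curves $\Gamma_j$. Each $\Gamma_j$ consists of an arc in $H$ that joins two points of the axis, its \emph{vertices}, and of the mirror image of this arc. Rotating $A$ gives $E$. The main examples are $A_\infty=\{|z|>1\}$, the exterior of any single body of this kind, and the shell $\{1<|z|<R\}$. The set $G:=A\cap H$ is a Jordan domain on the Riemann sphere, where we take its closure $\overline G$. Its boundary consists of $\Gamma:=\pa A\cap H$ and a closed subset $I$ of $\real\cup\{\infty\}$.

A \emph{direction field} is a continuous function $D_c=D_\ze-iD_\rho$ on $\pa A$ with $|D_c|=1$ and $D_c(\bar z)=\overline{D_c(z)}$. At the vertices $D_c=\pm1$. The \emph{rotation number} $\ro$ is the winding number of $D_c$ along $\pa A$, oriented so that $A$ lies to the left. For $A_\infty$ this is the number used by Kaiser \& Ramming. For a shell it is the difference of their two rotation numbers.

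\medskip
\noindent{\bf Problem $P_\DD(A)$}: {\it Find the axisymmetric harmonic fields $\BB$ in $E$, of at most polynomial growth at infinity, that have no zeros near $\pa E$ and satisfy {\rm(\ref{1.3})} at every boundary point.}

\medskip
\noindent A solution is called \emph{classical} if $|\BB|$ has a continuous positive extension to $\pa E$. The classical solutions with decay order $\delta$ are the axisymmetric solutions of the signed problem (\ref{1.1}).

By appendix A, a solution has finitely many zeros in $A$, and the order of each zero equals the winding number of $f$ around it. We list the zeros as $z_1,\dots,z_N$, repeated according to order. If $A$ is unbounded, let $-m_\infty$ be the winding number of $f$ along large circles. The field decays if and only if $m_\infty\ge1$, and its exact decay order is then $m_\infty+1$. The argument principle gives
\be\label{2.2}
N=\ro\quad(A\mbox{ bounded}),\qquad N+m_\infty=\ro\quad(A\mbox{ unbounded}).
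\ee
Moreover, on the axis $B_\ze$ changes sign exactly at the zeros of odd order. Hence:
\begin{itemize}
\item[(Z)] Each bounded component $(x,x')$ of $A\cap\real$ contains an even number of the $z_n$ if $D_\ze(x)=D_\ze(x')$, and an odd number otherwise.
\end{itemize}
Condition (Z) is void outside a single body. Our main result says that there are no further restrictions.

\begin{thm}\label{T1}
Let $\DD$ be a direction field and let $z_1,\dots,z_N\in A$, $N\ge0$, be a list that is invariant under conjugation, repetitions being allowed. Problem $P_\DD(A)$ has a solution with exactly these zeros if and only if {\rm(Z)} holds and, for bounded $A$, $N=\ro$. The solution is unique up to a positive factor. For unbounded $A$ it decays if and only if $N<\ro$, and its exact decay order is then $\ro-N+1$.
\end{thm}

The next theorem concerns the amplitude. It needs no symmetry.

\begin{thm}\label{T2}
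Let $E\subset\real^3$ be any domain with compact Lipschitz boundary. Let $\BB$ be a harmonic field in $E$ that has no zeros near $\pa E$ and satisfies {\rm(\ref{1.3})}. If $\DD$ has a modulus of continuity $\omega$ with
\be\label{2.3}
\int_0^1\frac{\omega(t)}t\,\rd t<\infty,
\ee
then $\BB$ extends continuously to $\overline E$ and has no zeros on $\pa E$. If $\DD$ is H\"older continuous, so is $\BB$ up to the boundary. The exponent $\alpha<1$ is preserved when $\pa E$ is of class $C^1$.
\end{thm}

On the sphere more can be said. Write
$$D_c(e^{i\vi})=\pm e^{i(\phi_0(\vi)-\ro\vi)}$$
with $\phi_0$ continuous, odd and $2\pi$-periodic. Let $g_0$ be holomorphic in $A_\infty\cup\{\infty\}$, with the Poisson integral of $\phi_0$ as its imaginary part. The holomorphic function $\pm z^{-\ro}e^{g_0}$ then solves the planar direction problem.

\begin{thm}\label{T3}
Let $\BB$ be a solution of $P_\DD(A_\infty)$. Any two of the following statements imply the third.
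\begin{itemize}
\item[\rm(a)] $\BB$ is classical.
\item[\rm(b)] $g_0$ is continuous up to the unit circle, that is, $\phi_0$ has a continuous conjugate function.
\item[\rm(c)] $\int_{A_\infty}(\Im g_0)^2\rho^{-2}\,\rd\ze\rd\rho<\infty$.
\end{itemize}
Statement {\rm(c)} holds if
\be\label{2.4}
\int_0^\pi\frac{\phi_0(\vi)^2}{\sin\vi}\,\rd\vi<\infty .
\ee
Under {\rm(\ref{2.4})}, therefore, $\BB$ is classical if and only if {\rm(b)} holds.
\end{thm}

The hypotheses of the last two theorems are sharp.

\begin{thm}\label{T4}
Let $A=A_\infty$.
\begin{itemize}
\item[\rm(i)] For every $\ro$ and every concave modulus of continuity $\omega$ that violates {\rm(\ref{2.3})}, there is a direction field with rotation number $\ro$ and modulus $O(\omega)$ for which no solution is classical.
\item[\rm(ii)] For every $\ro$ there is a direction field with rotation number $\ro$ that satisfies {\rm(b)} and $\int_0^\pi|\phi_0|^k\,\rd\vi/\sin\vi<\infty$ for all $k>2$, and for which every solution is unbounded at the vertices.
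\item[\rm(iii)] There is a classical solution for which {\rm(b)} fails.
\end{itemize}
\end{thm}

Finally we count the solutions. Fix an integer $\delta\ge2$. Let $C^\delta_\DD$ be the set of solutions of $P_\DD(A)$ with decay order $\delta$, not necessarily exact. Let $L^\delta_\DD$ be the space of axisymmetric solutions of the unsigned problem (\ref{1.1}). Put $\nu:=\ro-\delta+1$. For bounded $A$ the decay condition is dropped and $\nu:=\ro$. Let $\ell$ be the number of segments on which (Z) demands an odd number of zeros, so that $\ell=0$ outside a single body.

\begin{thm}\label{T5}
The set $C^\delta_\DD$ is nonempty if and only if $\nu\ge\ell$. It is then a convex cone, and its linear span satisfies
$$\dim\langle C^\delta_\DD\rangle=\nu+1 .$$
If in addition $\pa E$ is Lipschitz and {\rm(\ref{2.3})} holds, then $L^\delta_\DD=\langle C^\delta_\DD\rangle$. Under these two assumptions one has, outside a single body and for every $\ro\in\mathbb Z$,
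$$\dim L^\delta_\DD=\max\{\ro-\delta+2,\,0\}.$$
\end{thm}

We add four comments.

1. Theorems \ref{T1} and \ref{T2} settle the case of an odd number of zeros in a shell (comment 2 in section 2 of Kaiser \& Ramming 2019). Note that (Z) restricts the zeros on the axis of a shell also when $N$ is even.

2. For $\DD$ as above, every solution of (\ref{1.1}) is axisymmetric. Indeed, $\rho B_\theta=x_1B_2-x_2B_1$ is harmonic and vanishes on $\pa E$ and at infinity. Thus $B_\theta=0$, and $\na\times\BB=0$ shows that $B_\rho$ and $B_\ze$ do not depend on $\theta$.

3. The assumption that every $\Gamma_j$ meets the axis cannot be dropped. Let $\DD$ be the outer normal of a solid torus, so that $\ro=2$. By theorem \ref{T2} a decaying solution is continuous up to the torus and normal to it. It therefore has a single-valued potential that is constant on the torus, and it is a multiple of the equilibrium field. Its zero cannot be prescribed.

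4. We do not address existence for non-axisymmetric data. Also, theorem \ref{T3} does not decide whether $\BB$ is classical when (b) and (c) both fail.

\medskip
The proofs use the ansatz $f=he^{p+iq}$ of the papers cited above, with a real rational function $h$ that carries the zeros. With $\Psi:=\arg h$ and $\vt:=\arg f=\Psi+q$, equation (\ref{2.1}) becomes
\be\label{2.5}
\pa_\ze p=\pa_\rho q+\frac{\sin\vt\cos\vt}\rho\,,\qquad
\pa_\rho p=-\pa_\ze q-\frac{\sin^2\vt}\rho\,.
\ee
The integrability condition of this system is the \emph{angle equation}
\be\label{2.6}
\na\cdot\Big(\na q+\frac1\rho\,\VV(\Psi+q)\Big)=0,\qquad \VV(t):=(\sin^2t,\ \sin t\cos t).
\ee
Here $\na=(\pa_\ze,\pa_\rho)$. The function $\VV$ is $\pi$-periodic, $|\VV|\le1$, and $\VV'(t)=(\sin2t,\cos2t)$ is a unit vector. Where $\Psi$ has a continuous branch, this branch is harmonic, and so
\be\label{2.7}
\na\cdot\Big(\na\vt+\frac1\rho\,\VV(\vt)\Big)=0 .
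\ee
Equation (\ref{2.7}) is invariant under $\vt\mapsto\vt+\pi$ and under $\vt(\ze,\rho)\mapsto-\vt(-\ze,\rho)$.

Section 3 collects three inequalities, and section 4 proves uniqueness. In section 5 we solve (\ref{2.6}) on subdomains that stay away from the axis, bound the solutions by comparison with multiples of $\pi$, and pass to the limit. Section 6 continues the resulting field across the axis. At the prescribed real zeros we know only that the angle is bounded and how much it jumps. This is enough to identify the order of the zero, so that such zeros need no deformation argument. Sections 7 and 8 treat the amplitude, and section 9 the unsigned problem. Below, $\|\cdot\|$ denotes the $L^2$-norm, and differential inequalities are meant weakly.

\section{Truncation, comparison, and gradient inequalities}
\begin{lem}[truncation]\label{L1}
Let $U,O\subset H$ be open and let $\bb$ be measurable with $|\bb|\le1/\rho$. Let $v\in C(U)\cap H^1_{loc}(U)$ be bounded from above and satisfy $\na\cdot(\na v+\bb v)\ge0$ in $U\cap O$. Assume $\limsup v\le0$ at every point of $\pa U\cap O$. Then $v^+$, extended by zero, belongs to $H^1_{loc}(O)$ and satisfies $\na\cdot(\na v^++\bb v^+)\ge0$ in $O$.
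\end{lem}
\begin{proof}
Let $0\le\chi\in C_0^\infty(O)$ and $t>0$. The function $\chi^2(v-t)^+$ has compact support in $U\cap O$. Testing with it bounds $\|\chi\na(v-t)^+\|$ independently of $t$. Hence $v^+\in H^1_{loc}(O)$. Now test with $\chi\theta_t$, where $\theta_t:=\min\{(v-t)^+/t,1\}$:
$$\int\theta_t(\na v+\bb v)\cdot\na\chi\le-\frac1t\int_{\{t<v<2t\}}\chi\,\big(|\na v|^2+v\,\bb\cdot\na v\big)\le t\int\chi|\bb|^2 .$$
Let $t\to0$.
\end{proof}

The logarithmic test function in the next proof is classical (compare Gilbarg \& Trudinger 1998, theorem 10.7). It was applied to the direction problem by Kaiser \& Ramming (2019, section 4).

\begin{lem}[comparison]\label{L2}
Let $U$ be open with compact closure in $H$, and let $\vt\in C(\overline U)\cap H^1_{loc}(U)$ solve {\rm(\ref{2.7})}. If $|\vt|\le l\pi$ on $\pa U$ for an integer $l$, then $|\vt|\le l\pi$ in $U$.
\end{lem}
\begin{proof}
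Put $v:=\pm\vt-l\pi$. Since $\VV(\pm l\pi)=0$ and $|\VV'|=1$, we have $\na\cdot(\na v+\bb v)=0$ with $|\bb|\le1/\rho$. Apply lemma \ref{L1} with $O=H$ and test with $v^+/(v^++\e)$. For $g:=\ln(1+v^+/\e)$ this gives $\|\na g\|\le\|\bb\|_{L^2(U)}$. By Poincar\'e's inequality $\|g\|$ stays bounded as $\e\to0$. Hence $v^+=0$.
\end{proof}

\begin{lem}[gradient estimate]\label{L3}
Let $\BB$ be a harmonic field without zeros in a ball of radius $d$ about $\xx\in\real^3$. Assume that $\big|\BB/|\BB|-\eee\big|\le\e\le1/2$ in this ball for a unit vector $\eee$. Then $|\na\BB(\xx)|\le C\e\,|\BB(\xx)|/d$, with an absolute constant $C$.
\end{lem}
\begin{proof}
Choose Cartesian coordinates with $\eee=\eee_3$. Then $B_3\ge|\BB|/2>0$. By Harnack's inequality, $|B_1|+|B_2|\le C\e|\BB(\xx)|$ in the concentric ball of radius $d/2$. This gives the asserted bound for $\na B_1$ and $\na B_2$. Finally, $\pa_iB_3=\pa_3B_i$ for $i=1,2$, and $\pa_3B_3=-\pa_1B_1-\pa_2B_2$.
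\end{proof}

\section{Uniqueness in the problem $P_\DD(A)$}
\begin{prop}\label{P4}
Two solutions of $P_\DD(A)$ with the same zeros differ by a positive factor.
\end{prop}
\begin{proof}
Let $f_1,f_2$ be the solutions. By (\ref{2.2}) they have the same $m_\infty$. By lemma \ref{LA}, $f_1/f_2$ is continuous and nonzero in $A$ and at infinity, and locally Lipschitz in $G$. It is real on the axis, and its direction tends to $1$ on $\pa A$. Since $G$ is a Jordan domain, we may write
$$f_1/f_2=e^{p+iq}\quad\mbox{with}\quad q\in C(\overline G),\quad q=0\mbox{ on }\pa G .$$
Let $\vt_2:=\arg f_2$. Subtracting the equations for $\ln f_1$ and $\ln f_2$ gives
\be\label{4.1}
(-\pa_\rho p,\pa_\ze p)=\na q+\bb q,\qquad \bb:=\frac1\rho\int_0^1\VV'(\vt_2+tq)\,\rd t .
\ee
Hence $\na\cdot(\na q+\bb q)=0$ in $G$, and it suffices to prove $q=0$. By symmetry in $f_1,f_2$ we need only show $q^+=0$. Lemma \ref{L1} applies with $U=G$ and $O=H$.

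\emph{The drift.} Write $\bb=\eee_\rho/\rho+\bb'$. Since $|\VV'(t)-\eee_\rho|=2|\sin t|$, we have
$$\rho|\bb'|\le2\min\{1,\ |\sin\vt_2|+|q|\}.$$
The right-hand side tends to zero at each point of $I$, the vertices included, except at the real zeros and at infinity. At distance $r$ from a real zero, lemma \ref{LA} gives $|\sin\vt_2|\le C\rho/r$ and $|q|\le Cr$. For large $r=|z|$ it gives $|\sin\vt_2|\le C\rho/r$ and $|q|\le C/r$. The set $\Sigma:=\{z\in G:\rho|\bb'|>1/2\}$ is therefore covered by a compact subset of $H$ and finitely many sectors $\{\rho\ge cr\}$ at these exceptional points. With
$$s:=\frac{q^+}{q^++\e}\le\min\Big\{1,\frac{|q|}\e\Big\},\qquad g:=\ln\Big(1+\frac{q^+}\e\Big),\qquad 0<\e<\frac12,$$
we obtain
\be\label{4.2}
\int_\Sigma\frac{s^2}{\rho^2}\le C\ln\frac1\e\,.
\ee

\emph{Cut-off functions.} There are Lipschitz functions $0\le\chi\le1$ with compact support in $H$ such that $\chi\to1$ pointwise and $\|q^+\na\chi\|\to0$. To construct them, first cut off on dyadic annuli around the vertices, the real zeros and infinity. The Dirichlet integral of such a cut-off is bounded, and $q$ tends to zero at these points. On the remaining part of the axis $|q|\le C\rho$. A further cut-off in the strip $t<\rho<2t$ thus contributes $O(t)$ to $\|q^+\na\chi\|^2$.

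\emph{The estimate.} Put $X_1:=\|\chi\na g\|$, $X_2:=\|\chi s/\rho\|$ and $\kappa:=\|q^+\na\chi\|/\e$. Testing with $\chi^2s/\e$ gives
$$\int\chi^2(\na g+s\bb)\cdot\na g\le-\frac2\e\int\chi q^+(\na g+s\bb)\cdot\na\chi\le2\kappa(X_1+X_2).$$
From $g=-\ln(1-s)$ we get $s\na g=\na(g-s)$ and $s^2/2\le g-s\le sq^+/\e$. Integration by parts yields
$$\int\chi^2\,\frac{s\,\pa_\rho g}\rho=\int\chi^2\,\frac{g-s}{\rho^2}-2\int\chi\,\pa_\rho\chi\,\frac{g-s}\rho\ge\frac12X_2^2-2\kappa X_2 .$$
Furthermore,
$$\Big|\int\chi^2s\,\bb'\cdot\na g\Big|\le\frac12X_1^2+\frac18X_2^2+2\int_\Sigma\frac{s^2}{\rho^2}\,.$$
Together with (\ref{4.2}) these inequalities give $X_1^2\le C(\ln(1/\e)+\kappa^2)$. Letting $\chi\to1$ for fixed $\e$, we find $\|\na g\|^2\le C\ln(1/\e)$.

Suppose that $q>0$ somewhere. Choose a rectangle $Q$, with closure in $H$, that contains a closed disc on which $q>0$ and a disc outside $\overline G$. On the second disc $g=0$. Poincar\'e's inequality gives $\int_Qg^2\le C\ln(1/\e)$. But the first disc contributes at least $c\ln^2(1/\e)$ for small $\e$. This is a contradiction.
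\end{proof}

\section{Solution of the angle equation}
Let $z_1,\dots,z_N$ satisfy the conditions of theorem \ref{T1}. For each $\Gamma_j$ other than the outer boundary of a bounded $A$, choose a real point $a_j$ inside $\Gamma_j$. Let $\ro_j$ be the contribution of $\Gamma_j$ to $\ro$, and put
$$h(z):=\pm\prod_{n=1}^N(z-z_n)\prod_j(z-a_j)^{-\ro_j}.$$
Then $D_c/h$ has winding number zero along every boundary curve. For the outer curve, if there is one, this is the condition $N=\ro$. By symmetry, the argument of $D_c/h$ has increment zero along each upper arc. In particular, $D_c/h$ has the same sign at the two vertices of a curve. By (Z) it also has the same sign at the two ends of a bounded segment of the axis. We can thus choose the sign of $h$ so that
\be\label{5.1}
D_c=e^{i\phi}\,h/|h|\quad\mbox{on }\overline\Gamma,
\ee
where $\phi$ is continuous and vanishes at all vertices. Set $\phi:=0$ on $I$, and extend $\phi$ to a function $\Phi\in C(\overline G)$.

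\begin{prop}\label{P5}
Equation {\rm(\ref{2.6})} has a bounded solution $q\in W^{1,4}_{loc}(G)$ that takes the boundary value $\phi$ continuously at every point of $\pa G$, except possibly at the real zeros of $h$ and at infinity.
\end{prop}
\begin{proof}
\emph{Step 1: approximation.} Let $Q$ be an open rectangle with closure in $H$. The complement of $G\cap Q$ is a continuum, so all boundary points of $G\cap Q$ are regular for the Dirichlet problem (Ransford 1995, sections 3.8 and 4.2). Write $\mathcal H_Q$ for the harmonic extension of continuous boundary data to $G\cap Q$. For $\FF\in L^\infty(G\cap Q)$ let $\mathcal N_Q[\FF]$ be the Newton potential solving $\Delta\mathcal N_Q[\FF]=-\na\cdot\FF$, where $\FF$ is extended by zero. The operator $\mathcal N_Q$ is bounded into $W^{1,4}(Q)\subset C^{0,1/2}(\overline Q)$.

Let $Q_j:=(-j,j)\times(1/j,j)$ and $G_j:=G\cap Q_j$, with $j$ large. The map
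$$q\mapsto w+\mathcal H_{Q_j}[\Phi-w],\qquad w:=\mathcal N_{Q_j}[\VV(\Psi+q)/\rho],$$
is continuous on $C(\overline{G_j})$. Its range is relatively compact, since $|\VV|\le1$. Schauder's theorem gives a solution $q_j\in C(\overline{G_j})\cap W^{1,4}_{loc}(G_j)$ of (\ref{2.6}) with $q_j=\Phi$ on $\pa G_j$.

\emph{Step 2: a uniform bound.} Let $M_j:=\max|q_j|$. Choose a point $z_*\in H$ such that the vertical segment from $z_*$ to the axis avoids $\overline A$. Let $K\subset H$ be a closed rectangle whose interior contains $z_*$ and all $z_n\in H$. Off the interior of $K$ each quotient $(z-z_n)/(z-z_*)$ with $z_n\in H$ has a bounded continuous argument. The same is true of $z-z_*$ on $\overline G\cap H$, and of the remaining factors of $h$ on $H$. So $\Psi$ has a bounded continuous branch on the part of $\overline G\cap H$ outside the interior of $K$. Lemma \ref{L2}, applied to $\Psi+q_j$ on $G_j\setminus K$, gives
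\be\label{5.2}
M_j\le C+\max_{\overline G\cap K}|q_j| .
\ee
Here the maximum is read as zero if the set is empty, and constants do not depend on $j$.

Fix an open rectangle $Q\supset K$ with closure in $H$. Let $\eta_0\in C(\overline Q)$ satisfy $0\le\eta_0<1$ in $Q$ and $\eta_0=1$ on $\pa Q$. For large $j$ we have on $G\cap Q$
\be\label{5.3}
q_j=w_j+\mathcal H_Q[q_j-w_j],\qquad \|w_j\|_{W^{1,4}(Q)}\le C .
\ee
On the boundary of this set, $|q_j|\le\max|\Phi|+M_j\eta_0$. Therefore $|q_j|\le C+M_j\mathcal H_Q[\eta_0]$. Since $z_*\in Q\setminus\overline G$, every component of $G\cap Q$ has a boundary point in $Q$. By the strong maximum principle, $\mathcal H_Q[\eta_0]\le\lambda<1$ on the compact set $\overline G\cap K$. Now (\ref{5.2}) gives $M_j\le C+\lambda M_j$. Thus $M_j\le M$ for a constant $M$.

\emph{Step 3: the limit.} The decomposition (\ref{5.3}) holds for every rectangle $Q$ with closure in $H$. The harmonic parts are uniformly bounded, and their boundary values $\phi-w_j$ on $\Gamma\cap Q$ are equicontinuous. As the boundary points are regular, the $q_j$ are equicontinuous on compact subsets of $\overline G\cap H$. A subsequence converges uniformly on these sets and weakly in $W^{1,4}_{loc}(G)$. The limit $q$ solves (\ref{2.6}), is bounded by $M$, and equals $\phi$ on $\Gamma$.

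\emph{Step 4: the axis.} Let $x_0\in I$ be real with $h(x_0)\ne0$. It may be a vertex. Since $\Psi$ matters only modulo $\pi$, we can use a branch near $x_0$ with $\Psi(x_0)=0$. Fix $0<\eta<\pi/12$ and a disc $U$ about $x_0$ such that $|\Psi|+|\Phi|\le\eta$ on $\overline G\cap U$. Put $\WW(t):=\VV(\eta+t)-\VV(\eta)$. By (\ref{2.7}), the function $v:=\Psi+q_j-\eta$ satisfies
$$\na\cdot\Big(\na v+\frac{\WW(v)}\rho\Big)=\frac{\sin\eta\cos\eta}{\rho^2}>0\quad\mbox{in }G_j\cap U,\qquad v\le0\quad\mbox{on }\pa G_j\cap U .$$
Since $|\WW(t)|\le|t|$, lemma \ref{L1} applies. The extension $v_j$ of $v^+$ by zero satisfies
\be\label{5.4}
\na\cdot\big(\na v_j+\WW(v_j)/\rho\big)\ge0\quad\mbox{in }U\cap H .
\ee
It vanishes for $\rho<1/j$ and is bounded by $M+\eta$.

Let $\chi\in C_0^\infty(U)$ equal $1$ on a smaller disc $U'$ about $x_0$. We test (\ref{5.4}) with $\chi^2T$, where $T:=\min\{v_j,\eta\}$. Put
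$$\widehat\WW(t):=\int_0^t\WW(t')\,\rd t',\qquad \widehat T:=\int_0^{v_j}\min\{t,\eta\}\,\rd t .$$
Then $\WW(v_j)\cdot\na T=\na\cdot\widehat\WW(T)$ and $T\na v_j=\na\widehat T$. Integration by parts gives
$$\int\chi^2|\na T|^2+\int\chi^2\,\frac{\widehat W_\rho(T)}{\rho^2}\le\int\widehat T\,\Delta(\chi^2)+\int\big(\widehat\WW(T)-T\,\WW(v_j)\big)\cdot\frac{\na(\chi^2)}\rho\,.$$
For $0\le t\le\eta$ we have $W_\rho'(t)=\cos(2\eta+2t)\ge1/2$. Hence $\widehat W_\rho(T)\ge T^2/4$. Also $|\widehat\WW(T)|\le T$, $|\WW|\le2$, and $\widehat T$ is bounded. It follows that
$$\tfrac14\,\|\chi T/\rho\|^2\le C+6\,\|\na\chi\|\,\|\chi T/\rho\| .$$
Since $v_j\le CT$, the integrals $\int_{U'\cap H}v_j^2\rho^{-2}$ are bounded. By Fatou's lemma, the limit $v_\infty:=(\Psi+q-\eta)^+$, extended by zero, satisfies
\be\label{5.5}
\int_{U'\cap H}v_\infty^2\,\rho^{-2}<\infty .
\ee

Inequality (\ref{5.4}) is linear in $v_j$ with a drift bounded by $1/\rho$. The local maximum estimate for subsolutions (Gilbarg \& Trudinger 1998, theorem 8.17) therefore gives, for $z$ near $x_0$,
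$$v_j(z)^2\le C\int_{|z'-z|<\rho/2}\frac{v_j(z')^2}{\rho'^2}\,\rd\ze'\rd\rho' .$$
This inequality passes to $v_\infty$. By (\ref{5.5}) its right-hand side then tends to zero as $z\to x_0$. So $\limsup_{z\to x_0}(\Psi+q)\le\eta$. The reflection $\vt(\ze,\rho)\mapsto-\vt(-\ze,\rho)$ gives $\liminf_{z\to x_0}(\Psi+q)\ge-\eta$. As $\eta$ is arbitrary, $q(z)\to0$.
\end{proof}

\section{Solution of the signed direction problem}
We complete the proof of theorem \ref{T1}. Necessity was shown in section 2 and uniqueness in section 4.

Let $q$ be given by proposition \ref{P5}. Since $G$ is simply connected, (\ref{2.5}) has a solution $p\in W^{1,4}_{loc}(G)$, which is continuous. Then $f:=he^{p+iq}$ solves (\ref{2.1}) in $G$. The corresponding field $\BB$ is weakly harmonic, hence smooth, in $E$ off the axis. There it has exactly the prescribed zeros, with the prescribed orders. By (\ref{5.1}) and proposition \ref{P5}, $f/|f|\to D_c$ at every point of $\overline\Gamma$. It remains to examine the axis and infinity.

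\emph{Ordinary points of the axis.} Let $x_0\in A\cap\real$ with $h(x_0)\neq0$. The direction of $\BB$ tends to $\eee_\ze$ or to $-\eee_\ze$ at $x_0$. Lemma \ref{L3}, in balls of radius $\rho$, gives $|\na\ln|\BB||\le1/(2\rho)$ near $x_0$. Hence $|\BB|\le C\rho^{-1/2}$ there. Cutting off a test function in the tube $\rho<t$ changes the weak forms of $\na\cdot\BB=0$ and $\na\times\BB=0$ by $O(t^{1/2})$. Thus $\BB$ is weakly harmonic, and so harmonic, across the axis. The harmonic function $B_\ze$ has one strict sign off the axis near $x_0$. By the minimum principle it does not vanish at $x_0$.

\emph{Real zeros of $h$, and infinity.} Let $x_0$ be one of these points. Let $r$ be the distance from $x_0$, or $r=|z|$ if $x_0=\infty$. In the upper half of a neighbourhood of $x_0$, the angle $\vt=\Psi+q$ has a bounded branch. It satisfies
$$\Delta\vt+\frac1\rho\,\VV'(\vt)\cdot\na\vt=\frac{\sin2\vt}{2\rho^2}\,.$$
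Interior estimates in discs of radius $\rho/2$ give $|\na\vt|\le C/\rho$. By (\ref{2.1}), also $|\na\ln|f||\le C/\rho$. Integrating along circles $r=\mathrm{const}$ and along the ray perpendicular to the axis, we obtain for some $k\ge1$
$$|\BB|\le C\,(r/\rho)^k\,(r^k+r^{-k}).$$
For a harmonic function $u$ and any exponent $t>0$, the value of $|u|^t$ at the centre of a ball is at most $C_t$ times its mean over the ball (Fefferman \& Stein 1972, section 9, lemma 2). We apply this to the Cartesian components of $\BB$, with $t=1/k$, in balls of radius $r/2$. The mean of $r/\rho$ over such a ball is bounded. Hence
$$|\BB|\le C\,(r^k+r^{-k}).$$
At infinity this is the required polynomial growth. At a finite $x_0$, lemma \ref{LA} shows that $\BB$ has a leading multipole term $c\YY_m$ with $m\in\mathbb Z$, and that $\arg f$ increases by $m\pi$ along small upper half-circles. But $q$ vanishes at both ends of these half-circles. So $\arg f$ has the same increment as $\arg h$, and $m$ is the order of the zero of $h$. In particular $m\ge1$. Thus $\BB$ is harmonic at $x_0$ and has there a zero of the prescribed order.

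So $\BB$ solves $P_\DD(A)$. The statement on decay follows from (\ref{2.2}). \qed

\section{The amplitude on Lipschitz surfaces}
This section proves theorem \ref{T2}. Let $d(\xx)$ be the distance to $\pa E$, and let $U_r$ be the ball of radius $r$ about a point $\xx_0\in\pa E$. We use three standard properties of Lipschitz domains. They hold uniformly in $\xx_0$ for small $r$.
\begin{itemize}
\item[(L1)] There is a point $\xx_r\in E$ to which every $\xx\in E\cap U_r$ is joined by a curve of length at most $Cr$. At arc length $t$ from $\xx$, this curve has distance at least $c\,(d(\xx)+t)$ from $\pa E$.
\item[(L2)] $\int_{E\cap U_r}(d/r)^{-1/2}\le Cr^3$.
\item[(L3)] There is $\gamma\in(0,1)$ such that every continuous subharmonic $v\ge0$ in $U_{r/2}$ that vanishes outside $E$ satisfies $v\le C(d/r)^\gamma\sup v$ in $U_{r/8}$. If $\pa E$ is of class $C^1$, any $\gamma<1$ is admissible.
\end{itemize}
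Property (L3) follows by comparison with the homogeneous harmonic function of an exterior cone at the nearest boundary point.

Let
$$\mu(r):=\sup\big\{\,\big|\BB(\xx)/|\BB(\xx)|-\DD(\xx_0)\big|\,:\ \xx_0\in\pa E,\ \xx\in E,\ |\xx-\xx_0|\le r\big\}.$$
By (\ref{1.3}) and compactness, $\mu(r)\to0$ as $r\to0$. Lemma \ref{L3} gives $|\na\BB|\le C\mu(2d)|\BB|/d$ near $\pa E$. Integrating along the curves in (L1), we get
\be\label{7.1}
\bigg|\ln\frac{|\BB(\xx)|}{|\BB(\xx_r)|}\bigg|\le C\int_{d(\xx)}^{Cr}\frac{\mu(2t)}t\,\rd t\qquad(\xx\in E\cap U_r).
\ee
Fix $0<\gamma'<\gamma$ and put $\tau:=\min\{\gamma-\gamma',1/2\}$. For all small $r$, (\ref{7.1}) implies
\be\label{7.2}
C^{-1}(d/r)^\tau\le|\BB|/|\BB(\xx_r)|\le C\,(d/r)^{-\tau}\quad\mbox{in }E\cap U_r .
\ee

We may assume $\omega(r)>0$ for $r>0$. Let $\eee:=\DD(\xx_0)$, let $\eee'$ be a unit vector orthogonal to $\eee$, and put
$$v:=\big(\BB\cdot\eee'-3\omega(r)\,\BB\cdot\eee\big)^+ .$$
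On $\pa E\cap U_r$ we have $\DD\cdot\eee'\le\omega(r)$ and $\DD\cdot\eee\ge1/2$. By (\ref{1.3}), $v$ vanishes near each point of $\pa E\cap U_r$. Its extension by zero is therefore continuous and subharmonic in $U_r$. Moreover $v\le\mu(r)|\BB|$. The mean value inequality, (\ref{7.2}) and (L2) give $v\le C\mu(r)|\BB(\xx_r)|$ in $U_{r/2}$. By (L3) and the lower bound in (\ref{7.2}),
$$\frac{\BB\cdot\eee'}{|\BB|}\le3\omega(r)+\frac v{|\BB|}\le3\omega(r)+C\mu(r)\,(d/r)^{\gamma'}\quad\mbox{in }E\cap U_{r/8}.$$
Since $\eee'$ and $\xx_0$ are arbitrary, we obtain for small $r$
\be\label{7.3}
\mu(\lambda r)\le C\omega(r)+C\lambda^{\gamma'}\mu(r),\qquad 0<\lambda<1/8 .
\ee

Choose $\lambda$ with $C\lambda^{\gamma'}\le1/2$ and sum (\ref{7.3}) over $r=\lambda^jr_1$, $j\ge0$. Under (\ref{2.3}) this gives $\sum_j\mu(\lambda^jr_1)<\infty$, that is, $\int_0\mu(t)\,\rd t/t<\infty$. By (\ref{7.1}) the oscillation of $\ln|\BB|$ on $E\cap U_r$ tends to zero uniformly in $\xx_0$. So $\ln|\BB|$ extends continuously to $\pa E$, which is the first assertion.

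If $\omega(r)=O(r^\alpha)$ with $0<\alpha<\gamma$, choose $\gamma'>\alpha$ and then $\lambda$ with $C\lambda^{\gamma'}\le\lambda^\alpha/2$. Iteration of (\ref{7.3}) gives $\mu(r)=O(r^\alpha)$. Hence $|\na\BB|\le Cd^{\alpha-1}$, and by (\ref{7.1}) the oscillation of $\BB$ on $E\cap U_r$ is $O(r^\alpha)$. These two bounds give H\"older continuity with exponent $\alpha$. The remaining assertions follow from the range of $\gamma$ in (L3). \qed

\section{The amplitude on the sphere}
We prove theorems \ref{T3} and \ref{T4}. The coordinate
$$w=\tau+i\psi:=\ln\frac{z-1}{z+1}$$
maps $G$ conformally onto the strip $0<\psi<\pi/2$. The axis corresponds to $\psi=0$. The circle corresponds to $\psi=\pi/2$, and on it $\rd\tau=\rd\vi/\sin\vi$. One computes
$$\frac{|z'(w)|}\rho=\frac1{\sin\psi}\,,\qquad \arg z'(w)=\psi+\sigma,\qquad \sigma=O(e^\tau)\quad(\tau\to-\infty).$$
Statement (c) thus says that $\Im g_0/\sin\psi$ is square integrable over the strip. On bounded ranges of $\tau$ this function is bounded.

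The function $\Im g_0$ is harmonic and bounded in the strip and vanishes for $\psi=0$. For fixed $\psi$ it is the convolution in $\tau$ of $\phi_0$ with a positive kernel of mass $2\psi/\pi\le\sin\psi$. By Young's inequality, (\ref{2.4}) implies (c).

We now study the vertex $z=1$, that is, $\tau\to-\infty$. The other vertex is treated by reflection. We may assume $D_c(1)=1$. In a half-strip $\tau<\tau_0$, with $\tau_0$ sufficiently negative, write
$$\ln f=\Lambda+i\vt,\qquad g_0-\ro\ln z=\Lambda_0+i\vt_0,$$
where $\vt$ and $\vt_0$ tend to zero as $\tau\to-\infty$. Equation (\ref{2.1}) reads
\be\label{8.1}
2\,\pa_{\bar w}(\Lambda+i\vt)=F:=\frac{\sin\vt}{\sin\psi}\,e^{-i(\vt+\psi+\sigma)} .
\ee
For $\psi\le\pi/4$ the distance to the sphere is comparable to $e^\tau$, so lemma \ref{L3} gives $\pa_\psi\vt=o(1)$ there. Consequently, uniformly in $0<\psi<\pi/2$,
\be\label{8.2}
\vt=o(1)\,\psi,\qquad F=o(1)\qquad(\tau\to-\infty).
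\ee

\subsection{Comparison with the planar solution}
The following is a local form of the similarity principle (compare Bers et al.\ 1964). The function $u:=\vt-\vt_0$ is continuous, vanishes on both edges of the half-strip, and tends to zero as $\tau\to-\infty$. By (\ref{8.1}), with $\na=(\pa_\tau,\pa_\psi)$,
\be\label{8.3}
\big(-\pa_\psi(\Lambda-\Lambda_0),\ \pa_\tau(\Lambda-\Lambda_0)\big)=\na u+\FF,\qquad\FF:=(-\Im F,\Re F).
\ee
So $\Delta u=-\na\cdot\FF$. The odd continuation of $u$ satisfies an equation of the same form across each edge. To see this, subtract the Newton potential of the reflected right-hand side and use Schwarz's reflection principle. Interior $L^4$-estimates, (\ref{8.2}) and (\ref{8.3}) then give
\be\label{8.4}
\|\na u\|_{L^4(R_\tau)}+\|\na(\Lambda-\Lambda_0)\|_{L^4(R_\tau)}\to0,\qquad R_\tau:=(\tau-1,\tau+1)\times(0,\pi/2).
\ee
By Morrey's inequality, $\Lambda-\Lambda_0$ is continuous up to the edges, and its oscillation on $R_\tau$ tends to zero. The same local argument shows that $\ln|f|-\Re g_0$ extends continuously to every point of the circle other than $\pm1$.

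\subsection{An energy at the vertex}
\begin{lem}\label{L8}
Let $J:=\iint_{\tau<\tau_0}\vt^2\sin\psi\,\rd\psi\rd\tau$. Then $J<\infty$ if and only if $\Im g_0/\sin\psi$ is square integrable over the half-strip $\tau<\tau_0$.
\end{lem}
\begin{proof}
We first show that $J<\infty$ if and only if $\vt/\sin\psi\in L^2$. One implication is trivial. For the other, rotate the set $\{|\tau'-\tau|<1,\ 0\le\psi'<\pi/4\}$ about the axis. The resulting region has diameter and distance to the sphere comparable to $e^\tau$. Its volume element is comparable to $e^{3\tau}\sin\psi'\,\rd\psi'\rd\tau'$. By Harnack's inequality, $B_\ze$ is comparable to a constant on it. The Cartesian components $B_1,B_2$ are harmonic and vanish on the axis, and $B_1^2+B_2^2=B_\ze^2\tan^2\vt$. The interior estimate of their gradients by their $L^2$-norms gives
$$\vt(\tau,\psi)^2\le C\psi^2\iint_{R_\tau}\vt^2\sin\psi'\,\rd\psi'\rd\tau'\qquad(\psi\le\pi/8).$$
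Integrating this proves the implication.

Since $\vt_0-\Im g_0=O(e^\tau\psi)$, it remains to show that $\vt/\sin\psi\in L^2$ if and only if $\vt_0/\sin\psi\in L^2$. Let $\chi(\tau)$ be a cut-off with bounded slope that equals $1$ on $[-T,\tau_0-2]$ and vanishes outside $[-T-1,\tau_0-1]$. Test $\na\cdot(\na u+\FF)=0$ with $\chi^2u$. By (\ref{8.2}) and (\ref{8.4}),
\be\label{8.5}
\|\chi\na u\|^2+\iint\chi^2\,\FF\cdot\na u\le C,
\ee
uniformly in $T$. Hardy's inequality gives $\|\chi u/\sin\psi\|\le\pi\|\chi\na u\|$.

If $\vt/\sin\psi\in L^2$, then $\FF\in L^2$. So $\|\chi\na u\|$ is bounded, and $u/\sin\psi\in L^2$. Conversely, let $\vt_0/\sin\psi\in L^2$. By (\ref{8.1}) and $\vt=u+\vt_0$, for sufficiently negative $\tau_0$,
$$\FF=u\,(1,\cot\psi)+\FF',\qquad|\FF'|\le\frac{2|\vt_0|+|u|/(2\pi)}{\sin\psi}\,.$$
The first term contributes $\frac12\|\chi u/\sin\psi\|^2+O(1)$ to (\ref{8.5}), by integration by parts. Hence
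$$\|\chi\na u\|^2\le C+2\,\|\vt_0/\sin\psi\|\,\|\chi\na u\|+\tfrac12\|\chi\na u\|^2 .$$
Again $u/\sin\psi\in L^2$. This proves both implications.
\end{proof}

\subsection{Proof of theorem \ref{T3}}
If two of the three statements hold, then (a) or (b) holds. By subsection 8.1, both $\ln|f|$ and $\Re g_0$ are then continuous up to the circle away from $\pm1$. Also, the oscillations of both $\Lambda$ and $\Lambda_0$ on $R_\tau$ tend to zero. Thus $\Lambda$ or $\Lambda_0$ has a finite limit at the vertex if and only if the corresponding mean value
$$\overline\Lambda(\tau):=\int_0^{\pi/2}\Lambda\sin\psi\,\rd\psi,\qquad\overline\Lambda_0(\tau):=\frac2\pi\int_0^{\pi/2}\Lambda_0\,\rd\psi$$
has one. Multiply the real part of (\ref{8.1}) by $\sin\psi$ and integrate. This gives
$$\overline\Lambda{}'(\tau)=\vt(\tau,\tfrac\pi2)-\int_0^{\pi/2}\big[\vt\cos\psi-\sin\vt\cos(\vt+\psi+\sigma)\big]\,\rd\psi .$$
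To justify it, integrate over $\tau$ and over $0<\psi<\psi_1$, and let $\psi_1\to\pi/2$. In the same way the Cauchy--Riemann equations give $\frac\pi2\overline\Lambda_0'(\tau)=\vt_0(\tau,\frac\pi2)=\vt(\tau,\frac\pi2)$. By (\ref{8.2}) the square bracket equals
$$(\vt-\sin\vt\cos\vt)\cos\psi+\sin^2\vt\,\sin\psi+O(e^\tau)=(1+o(1))\,\vt^2\sin\psi+O(e^\tau).$$
Therefore
\be\label{8.6}
\frac{\rd}{\rd\tau}\Big(\overline\Lambda-\frac\pi2\,\overline\Lambda_0\Big)=-(1+o(1))\int_0^{\pi/2}\vt^2\sin\psi\,\rd\psi+O(e^\tau).
\ee
As $\tau\to-\infty$, the difference $\overline\Lambda-\frac\pi2\overline\Lambda_0$ converges if $J<\infty$, and it tends to $+\infty$ if $J=\infty$. So any two of the following imply the third: $\overline\Lambda$ converges, $\overline\Lambda_0$ converges, $J<\infty$. With lemma \ref{L8}, applied at both vertices, this proves the theorem. \qed

\subsection{Proof of theorem \ref{T4}}
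(i) We use the usual example from the theory of conjugate functions. Put $\phi_0(\pi/2+t):=\omega(\min\{t,1-t\})$ for $0\le t\le1$. Let $\phi_0$ vanish elsewhere on $[0,\pi]$, and continue it as an odd periodic function. The direction field has modulus $O(\omega)$, and (\ref{2.4}) holds. Since $\int_0\omega(t)\,\rd t/t=\infty$, the conjugate Poisson integral gives $|\Re g_0(ir)|\to\infty$ as $r\searrow1$. So (b) fails, and by theorem \ref{T3} no solution is classical.

\medskip
(ii) The coordinate $w$ maps $A_\infty\cup\{\infty\}$ onto the strip $|\psi|<\pi/2$. Put
$$g_0:=(4+w^2)^{-1/4}\cos w,$$
and let $\phi_0$ be the boundary value of $\Im g_0$. The function $g_0$ is real on the axis, is continuous in the closed strip, and tends to zero at both ends. Thus (b) holds. As $|\tau|\to\infty$,
$$\Im g_0=-|\tau|^{-1/2}\sin\tau\,\sinh\psi+O(|\tau|^{-3/2}).$$
So $\int|\phi_0|^k\,\rd\tau<\infty$ for every $k>2$, while $\Im g_0/\sin\psi$ is not square integrable at either end. By lemma \ref{L8} and (\ref{8.6}), every solution satisfies $|\BB|\to\infty$ at both vertices.

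\medskip
(iii) Let $\YY:=\YY_{-2}$ be the dipole field of appendix A, and let $\eee:=\eee_\ze$ be the vertex $z=1$. For large $R$ and small $\e>0$ put
$$\BB(\xx):=\YY(\xx)+\e\sum_{j\ge1}\frac{(-1)^j}{\sqrt j}\,\YY\big(\eee+R^j(\xx-\eee)\big).$$
Each term is harmonic in $E$ and continuous on $\overline E$. With $t:=R^j|\xx-\eee|$ we have
$$\YY\big(\eee+R^j(\xx-\eee)\big)=\YY(\eee)\,1_{\{t<1\}}+O(\min\{t,1/t\})\qquad(\xx\in\overline E).$$
Because the signs alternate, the series converges uniformly on $\overline E$. For small $\e$ the field $\BB$ has no zeros on the sphere. It is then a classical solution for its own direction field.

Now consider the disc $|R^j(z-1)-(1+i)|<1/2$. On it the $\rho$-component of the $j$-th term of the series has modulus at least $cj^{-1/2}$. Since $Y_\rho(\eee)=0$, the other terms contribute at most $C\sum_{l\ne j}l^{-1/2}R^{-|l-j|}\le Cj^{-1/2}/R$, and $Y_\rho=O(R^{-j})$ on the disc. If $R$ is large, it follows that $|\vt|\ge c'j^{-1/2}$ on these discs for all large $j$. Each disc therefore contributes at least $c''/j$ to $J$, so $J=\infty$. Statement (c) fails by lemma \ref{L8}, and (b) fails by theorem \ref{T3}. \qed

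\section{The unsigned direction problem}
We prove theorem \ref{T5}. A positive combination of solutions has no zeros near the boundary and satisfies (\ref{1.3}). So $C^\delta_\DD$ is a convex cone. By (\ref{2.2}) its elements have at most $\nu$ zeros, and by (Z) at least $\ell$. Hence $\nu\ge\ell$ is necessary for $C^\delta_\DD\ne\emptyset$.

\emph{Lower bound.} Let $\nu\ge\ell$. Place one point on each of the $\ell$ segments that require an odd number of zeros. Place $\nu-\ell$ further points on a single component of $A\cap\real$, an unbounded one if $A$ is unbounded. If $A$ is bounded, then $\nu-\ell$ is even. Indeed, $\ro_j$ is odd exactly when $D_\ze$ differs at the two vertices of $\Gamma_j$, and the number of sign changes from vertex to vertex around $\pa G$ is even. We obtain distinct real points $x_1,\dots,x_\nu$ that satisfy (Z). Let $\BB_0\in C^\delta_\DD$ be the solution with these zeros. Let $\BB_n$ be the solution for the list in which $x_n$ is shifted slightly along the axis. Evaluation at $x_1,\dots,x_\nu$ shows that $\BB_0,\dots,\BB_\nu$ are linearly independent.

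\emph{Upper bound.} Suppose that $\nu+2$ elements of $C^\delta_\DD$ are linearly independent. Let $\BB^*$ be their sum, with $N$ zeros. Consider the fields in their span that vanish at the zeros of $\BB^*$ to at least the same orders and, for unbounded $A$, decay at least as fast as $\BB^*$. By lemma \ref{LA} and (\ref{2.2}), this imposes at most $N+(\nu-N)=\nu$ real linear conditions. So one such field $\BB'$ is not a multiple of $\BB^*$. For small $t\ne0$, the field $\BB^*+t\BB'$ is a positive combination of the given elements, hence a solution. By (\ref{2.2}) it has exactly the zeros of $\BB^*$. This contradicts proposition \ref{P4}. Thus $\dim\langle C^\delta_\DD\rangle=\nu+1$.

\emph{Classical solutions.} Let $\pa E$ be Lipschitz and let (\ref{2.3}) hold. By theorem \ref{T2} all solutions are classical, so $\langle C^\delta_\DD\rangle\subset L^\delta_\DD$. The rest follows section 11 of Kaiser \& Ramming (2019). If $\BB\in L^\delta_\DD$ and $\BB^*\in C^\delta_\DD$, then $\BB+t\BB^*\in C^\delta_\DD$ for large $t$. This gives the reverse inclusion.

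Finally, let $A$ be the exterior of a single body and $\nu<0$. Let $\BB^*$ be the solution without zeros given by theorem \ref{T1}. It has $m_\infty=\ro<\delta-1$. For $\BB\in L^\delta_\DD$ and large $t$, the field $\BB+t\BB^*$ is a solution with the same $m_\infty$. It therefore has no zeros and is a multiple of $\BB^*$. Then $\BB$ is a multiple of $\BB^*$ as well. Since $\BB^*$ does not have decay order $\delta$, we conclude that $\BB=0$. \qed

\appendix
\section{Zeros and multipoles}
For completeness we derive the known local facts used above. Let $(r,\vi)$ be polar coordinates about a point of the axis and let $P_l$ be the Legendre polynomials. Put
$$\YY_m:=\na\big(r^{m+1}P_{m+1}(\cos\vi)\big)\quad(m\ge0),\qquad\YY_m:=\na\big(r^mP_{-m-1}(\cos\vi)\big)\quad(m\le-1).$$
The field $\YY_m$ is homogeneous of degree $m$ for $m\ge0$, and of degree $m-1$ for $m\le-1$.

\begin{lem}\label{LA}
Let $\BB\not\equiv0$ be an axisymmetric harmonic field.
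\begin{itemize}
\item[\rm(i)] At a point $z_0$ off the axis, $f(z)=(z-z_0)^mf_0(z)$, where $m\ge0$ and $f_0$ is Lipschitz near $z_0$ with $f_0(z_0)\neq0$.
\item[\rm(ii)] Let $\BB$ be defined for small $r>0$, or for large $r$, and be bounded by a power of $r$. Then there are $m\in\mathbb Z$ and a real $c\ne0$ such that
$$\BB=c\,\YY_m+O(r^{\pm1})\,|\YY_m|,\qquad|B_\rho|\le C\,\frac\rho r\,|\BB|,$$
with the upper sign for $r\to0$ and the lower sign for $r\to\infty$. The field $\YY_m$ has no zeros for $r>0$. Along small, respectively large, upper half-circles, $\arg f$ increases by $m\pi$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The function $f$ is real analytic. By (\ref{2.1}) its lowest Taylor term is annihilated by $\pa_{\bar z}$, so this term is $c(z-z_0)^m$. The remainder is $O(|z-z_0|^{m+1})$ and has gradient $O(|z-z_0|^m)$.

(ii) The domain is simply connected in $\real^3$, so $\BB$ has a potential. Its expansion in Legendre polynomials gives $\BB=\sum c_n\YY_n$. The growth bound leaves a leading term $c\YY_m$.

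The potential of $\YY_m$ is $r^ky(\vi)$ with $y=P_l(\cos\vi)$ and $k=l\ge1$ or $k=-l-1$. Its complex form is
$$r^{k-1}e^{-i\vi}(ky-iy').$$
This does not vanish, since $y$ and $y'$ have no common zero. The curve $ky-iy'$ is real at $\vi=0$ and $\vi=\pi$. It meets the imaginary axis at the $l$ simple zeros of $y$, and there its argument has derivative $k$. So its argument increases by $l\pi\operatorname{sgn}k$. Including the factor $e^{-i\vi}$, the increment is $(l-1)\pi$ for $k=l$ and $-(l+1)\pi$ for $k=-l-1$. In both cases it equals $m\pi$. The same increment results for $f$, which is real on the axis.

Finally, $|\na\BB|\le C|\BB|/r$, the modulus $|\BB|$ is comparable to a power of $r$, and $B_\rho=0$ on the axis. This gives the bound on $B_\rho$.
\end{proof}

By symmetry the winding number of $f$ along a full circle in (ii) is $m$. At a regular point of the axis, $m$ is the order of the zero, and $B_\ze$ vanishes to exactly this order along the axis. At infinity $m_\infty=-m$. Raising the order by one costs one real linear condition at a point of the axis or at infinity, and two at a conjugate pair of points.

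\section*{References}
Bers, L., John, F., Schechter, M., {\it Partial Differential Equations}. Interscience, New York 1964.\\[1ex]
Fefferman, C., Stein, E. M., {\it $H^p$ spaces of several variables}. Acta Math. {\bf 129}, 137--193 (1972).\\[1ex]
Gilbarg, D., Trudinger, N. S., {\it Elliptic Partial Differential Equations of Second Order}. Springer, Berlin, 2nd edition 1998.\\[1ex]
Hulot, G., Khokhlov, A., Le Mou\"el, J. L., {\it Uniqueness of mainly dipolar magnetic fields recovered from directional data}. Geophys.\ J.\ Int. {\bf 129}, 347--354 (1997).\\[1ex]
Kaiser, R., {\it The geomagnetic direction problem: the two-dimensional and the three-dimensional axisymmetric cases}. SIAM J.\ Math.\ Anal. {\bf 42}, 701--728 (2010).\\[1ex]
Kaiser, R., {\it Uniqueness and non-uniqueness in the non-axisymmetric direction problem}. Q.\ J.\ Mech.\ Appl.\ Math. {\bf 65}, 347--360 (2012).\\[1ex]
Kaiser, R., {\it Geophysical intensity problems: the axisymmetric case}. arXiv:2512.05010 (2025).\\[1ex]
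Kaiser, R., Neudert, M., {\it A non-standard boundary value problem related to geomagnetism}. Quart.\ Appl.\ Math. {\bf 62}, 423--457 (2004).\\[1ex]
Kaiser, R., Ramming, T., {\it Axisymmetric solutions in the geomagnetic direction problem}. arXiv:1909.11526 (2019).\\[1ex]
Proctor, M. R. E., Gubbins, D., {\it Analysis of geomagnetic directional data}. Geophys.\ J.\ Int. {\bf 100}, 69--77 (1990).\\[1ex]
Ransford, T., {\it Potential Theory in the Complex Plane}. Cambridge University Press, Cambridge 1995.

\end{document}
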